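\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\shO}{\mathcal O}
\newcommand{\shP}{\mathcal P}
\newcommand{\shS}{\mathcal S}
\newcommand{\shU}{\mathcal U}
\newcommand{\shV}{\mathcal V}
\newcommand{\shW}{\mathcal W}
\newcommand{\shX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
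\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}

\title[Faithful monodromy of flops]{Faithful K\"ahler Monodromy of Generalized Grassmannian Flops: $D_4$ and $G_2^{\dagger}$ Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flops of type $D_4$ and $G_2^\dagger$ are known to induce derived equivalences. We show that a flop functor, the line bundles and the spherical twists along the two flopping quadrics satisfy exactly one relation. Thus the fundamental groupoid of a sphere with four punctures acts faithfully. Up to shift, every derived equivalence between the associated very general K3 surfaces of degree 12 comes from a unique path. The action extends over a degeneration of the normal bundles, which proves the DK conjecture for two flops that are not simple.
\end{abstract}
\maketitle

\section{Introduction}

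\subsection{Background}
Two birational smooth varieties are K-equivalent if their canonical divisors have the same pullback to a common resolution. Flops are the basic examples. We work over $\CC$ and write $D(X)$ for the bounded derived category of coherent sheaves.

\begin{conjecture}[DK conjecture \cite{BO,Kaw}]
K-equivalent smooth varieties have equivalent derived categories.
\end{conjecture}

A flop is \emph{simple} if it is resolved by one smooth blow-up on each side \cite{Kan}. Xie \cite{Xie} proved the conjecture for the simple flops of type $D_4$ and $G_2^\dagger$. Mirror symmetry predicts more than the existence of an equivalence: there should be one for each homotopy class of paths in a \emph{stringy K\"ahler moduli space}. In this paper we construct such an action for both flops, prove that it is faithful, and extend it to flops that are not simple.

\subsection{Main Results}
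Put $n=6$ in type $D_4$ and $n=5$ in type $G_2^\dagger$. The two sides $X_\pm$ of the flop are the total spaces of bundles $N_\pm$ of rank $r=n-2$ on smooth $n$-dimensional quadrics $Z_\pm$, with hyperplane classes $h_\pm$. They share the open set $U=X_\pm\setminus Z_\pm$. See Section \ref{flops} for details. The sheaves
\[
A_+=\shO_{Z_+}(-2h_+),\qquad A_-=\shO_{Z_-}((2-n)h_-)
\]
are spherical objects of $D(X_\pm)$. Let $\sT_\pm$ be their spherical twists, and let $\sL_\pm=-\otimes\shO_{X_\pm}(h_\pm)$.

Let $\Pi$ be the fundamental groupoid of a sphere with four punctures and two base points $+$ and $-$. It is generated by loops $\lambda_\pm,\tau_\pm$ at $\pm$, one around each puncture, and a path $\gamma$ from $+$ to $-$. The only relation is $\lambda_-\tau_-\gamma\,\tau_+\lambda_+=\gamma$. Functors are always taken up to isomorphism.

\begin{theorem}\label{main}
For both flops there is an equivalence $\Phi\colon D(X_+)\to D(X_-)$, which is the identity over $U$, with the following properties.
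\begin{enumerate}
\item $\sL_-\circ\sT_-\circ\Phi\circ\sT_+\circ\sL_+\cong\Phi$. Hence $\Pi$ acts on $D(X_\pm)$ by $\lambda_\pm\mapsto\sL_\pm$, $\tau_\pm\mapsto\sT_\pm$ and $\gamma\mapsto\Phi$.
\item The action is faithful, even modulo shifts. In particular $\sL_+$, $\sT_+$ and $\Phi^{-1}\sT_-\Phi$ generate a free group of rank three.
\end{enumerate}
\end{theorem}

The bundle $N_\pm$ has a line subbundle $\shO(-2h_\pm)$. Multiplying the extension class by a parameter $t$ gives a bundle on $Z_\pm\times\Aone$, whose total space we call $\shX_\pm$. Its fibre over $t\neq0$ is $X_\pm$.

\begin{theorem}[degenerate and relative cases]\label{deg}
The map $\shX_+\dashrightarrow\shX_-$ is a flop of smooth varieties of dimension $2n-1$. It is not simple, and it satisfies the DK conjecture. Moreover, the action of Theorem \ref{main} extends to a faithful action of $\Pi$ on $D(\shX_\pm)$. It also extends faithfully to the relative $D_4$ and $G_2^\dagger$ flops of \cite{Xie} over any smooth base.
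\end{theorem}

\subsection{Other related work}
Xie's proof uses mutations on the common blow-up. Rampazzo and Zhang \cite{RZ} extended that method to all simple K-equivalences of projective varieties of dimension at most 15. Their theorem gives the existence of an equivalence for arbitrary models, whereas we work with the local and relative models.

Hara \cite{HG,HD} proved both equivalences with tilting bundles built from a bundle of rank five. Step 1 of Section \ref{pf} is essentially his construction, and we include a proof because we need additional vanishing. The intermediate tilting bundle of Step 2 is what leads to the relation. The principle that changes of window are spherical twists comes from \cite{DS,HLS}; see \cite{HA} for the $C_2$ flop. For threefold flops, actions of the stringy K\"ahler moduli space and faithfulness are studied in \cite{DW,HW}.

\subsection{K3 surfaces}
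A general section $f\in H^0(Z_+,N_+^\vee)=H^0(Z_-,N_-^\vee)$ cuts out K3 surfaces $M_\pm\subset Z_\pm$ of degree 12, and these are derived equivalent \cite{KR,Xie}. As in \cite{Ued,HD}, equivalences of the flop can be passed to $M_\pm$ through singularity categories. We show that this produces all of their equivalences.

\begin{theorem}\label{K3}
Suppose that $M_\pm$ are smooth K3 surfaces of Picard rank one, as they are for very general $f$. For $a,b\in\{+,-\}$, the action of Theorem \ref{main} induces a bijection
\[
\Pi(a,b)\longrightarrow\{\text{equivalences }D(M_a)\to D(M_b)\}/\text{shifts}.
\]
\end{theorem}

The proof uses the theorem of Bayer and Bridgeland \cite{BB}, and it identifies the punctured sphere with the stringy K\"ahler moduli space of $M_\pm$. We do not prove that $\Pi$ and the shifts exhaust the equivalences of the flop itself that are linear over the contraction.

Section \ref{flops} describes the two flops together. Section \ref{pf} proves Theorem \ref{main}(1), and Section \ref{rel} constructs the actions of Theorem \ref{deg}. Section \ref{K312} proves Theorem \ref{K3} and all the faithfulness statements.

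\section{Flops of Type $D_4$ and $G_2^\dagger$}\label{flops}

\subsection{Spinor bundles}
We recall some facts from \cite{Kap,Ott}. The quadric $Z$ of dimension $n=5$ has one spinor bundle, and the quadric of dimension $n=6$ has two. Each spinor bundle $\Sigma$ has rank 4 and determinant $\shO(-2)$, and it fits into a sequence
\begin{equation}\label{spin}
0\to\Sigma\to\shO^{8}\to\Sigma^\vee\to0 .
\end{equation}
The bundle $\Sigma^\vee(-1)$ is again a spinor bundle, namely the other one if $n=6$. The spinor bundles are exceptional and mutually orthogonal. Followed by $\shO,\dots,\shO(n-1)$, they form a full exceptional collection. In particular $\Sigma(-k)$ is acyclic for $0\le k\le n-1$.

\subsection{The $D_4$ flop}
Let $V=\CC e\oplus V_8\oplus\CC e'$ be a nondegenerate quadratic space, where $e,e'$ is a hyperbolic pair orthogonal to $V_8$. A half-spin representation of $\mathrm{Spin}(V)$ splits as $\Delta_+\oplus\Delta_-$, where $\Delta_-$ is killed by $e$. The torus $\Gm=\mathrm{Spin}(2)$ has weight $\pm1$ on $\Delta_\pm$ and weights $-2,0,2$ on the summands of $V$.

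Let $C$ be the cone of pure spinors. It consists of the pairs $(x,y)\in\Delta_+\oplus\Delta_-$ of isotropic vectors whose triality product $x\cdot y\in V_8$ is zero. Put
\[
C^+=\{x\ne0\},\qquad C^-=\{y\neq0\},\qquad C^\circ=C^+\cup C^-,\qquad X_\pm=C^\pm/\Gm .
\]
The quadric $Z_+\subset\PP(\Delta_+)$ is a component of $OGr(4,V_8)$, and its tautological bundle $\shS$ is a spinor bundle. The solutions $y$ of $x\cdot y=0$ form the subbundle $\shS^\vee(-1)\subset\Delta_-\otimes\shO$. Therefore $X_+=\Tot(N_+)$ with $N_+=\shS^\vee(-2)$, and similarly for $X_-$. Both sides contract to the cone of tensors $x\otimes y$. This is the $D_4$ flop of \cite{Xie}.

\subsection{The $G_2^\dagger$ flop}\label{sl2}
A unit vector of $V_8$ determines an action of $\mathrm{Spin}(3)\times\mathrm{Spin}(7)$, and identifies both $\Delta_\pm$ with the spin representation $\Delta$ of $\mathrm{Spin}(7)$. The group $G=\mathrm{Spin}(3)=SL_2$ acts on $C$ by linear substitutions in $x$ and $y$, and its diagonal torus is $\Gm$.

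In type $G_2^\dagger$ we choose a non-isotropic linear form $\ell$ on $\Delta$ and replace $C$ by its $G$-stable section $\ell(x)=\ell(y)=0$. We keep all the notation. Now $Z_+$ has dimension 5, and $N_+$ is the kernel of the surjection $\ell\colon\shS^\vee(-2)\to\shO(-1)$. Thus $N_+^\vee(-1)$ is an Ottaviani bundle, and we obtain the $G_2^\dagger$ flop of \cite{Xie}. In both types $X_\pm$ has trivial canonical bundle and dimension $n+r$.

\subsection{Two complexes}
Let $F$ be a $\Gm$-equivariant vector bundle on $C^\circ$. It gives bundles $F_\pm$ on $X_\pm$ that agree on $U$; we often omit the subscript. Since $Z_\pm$ has codimension $r\ge3$, morphisms between such bundles are the same on $X_+$, on $X_-$, on $U$, and equivariantly on $C^\circ$.

The character of weight $j$ gives a line bundle $\shO(j)$, with $\shO(j)_\pm=\shO(\pm jh_\pm)$. A pure spinor determines a maximal isotropic subspace $P\subset V$. Let $\shP$ be the rank five bundle with fibres $V/P=P^\vee$. Then
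\begin{equation}\label{taut}
0\to\shP^\vee\to\shO(-2)\oplus\shO^8\oplus\shO(2)\to\shP\to0 .
\end{equation}
Pull back by a Weyl element of $G$ and tensor with $\shO(n-4)$. This operation exchanges $X_+$ with $X_-$ and $A_+$ with $A_-$. It sends $\shO(j)$ to $\shO(n-4-j)$ and $\shP(j)$ to $\shP(n-4-j)$. We call it \emph{the symmetry}.

Clifford multiplication by $e$ sends $(x,y)$ to $x$. So $e\in P$ exactly when $x=0$. Otherwise $P\cap e^\perp$ maps isomorphically onto the subspace of $e^\perp/e=V_8$ attached to $x$. On $X_+$ this gives exact sequences
\begin{equation}\label{PS}
0\to\shO(-2)\xrightarrow{e}\shP\to\shS^\vee\to0,\qquad
0\to\shS\to e^\perp\otimes\shO\to\shP\to0,
\end{equation}
where $e^\perp\otimes\shO=\shO^8\oplus\shO(-2)$. The next lemma is modelled on Kuznetsov's resolution of a quadric in the spinor tenfold \cite{Kuz}.

\begin{lemma}\label{cx}
There are complexes on $C^\circ$
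\begin{align*}
K^+&\colon\quad \shO(n-2)\to\shP(n-4)\to[\shO(1)^8]\to\shO^8\oplus\shO(2)\to\shP,\\
K^-&\colon\quad \shO(-2)\to\shP\to[\shO(1)^8]\to\shO(n-4)^8\oplus\shO(n-6)\to\shP(n-4),
\end{align*}
where the bracketed term is omitted if $n=5$. The complex $K^\pm$ is a resolution of $A_\pm$ on $X_\pm$, and it is exact on $X_\mp$.
\end{lemma}

\begin{proof}
By the symmetry it suffices to construct $K^-$. If $n=6$ there is an exact sequence $0\to\shS^\vee\to\shO(1)^8\to\shS(2)\to0$, and if $n=5$ we have $\shS^\vee\cong\shS(1)$. Splice this with the first sequence of (\ref{PS}) and with the second one twisted by $\shO(n-4)$. The result is exact on $X_+$, and its maps extend to $C^\circ$.

On $X_-$ the complex has length $r$ and is exact outside $Z_-$, which has codimension $r$. By the acyclicity lemma it resolves its last cokernel. The cokernel of $e^\perp\otimes\shO\to\shP$ is the cokernel of $\shP^\vee\to(V/e^\perp)\otimes\shO=\shO(2)$. It is therefore the restriction of $\shO(2)$ to the scheme $\{e\in P\}$. In the spinor tenfold this scheme is the smooth quadric $\{x=0\}$. In $X_-$ it is thus the reduced zero section, in both types. Finally $\shO(n-2)|_{Z_-}=A_-$.
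\end{proof}

\subsection{Some cohomological results}

\begin{lemma}\label{van}
The following bundles have no higher cohomology on $X_+$:
\begin{enumerate}
\item $\shO(j)$ for $j\ge1-n$;
\item $\shP(j)$ and $\shP^\vee(j)$ for $j\ge3-n$;
\item $\shP^\vee\otimes\shP(j)$ for $j\ge5-n$.
\end{enumerate}
The same holds on $X_-$ with $j$ replaced by $-j$ in the inequalities.
\end{lemma}

\begin{proof}
The space of type $G_2^\dagger$ is the zero locus of a regular section of $\shO(1)\oplus\shO(-1)$ in the space of type $D_4$. By the Koszul complex, the case $n=6$ implies the case $n=5$. So let $n=6$.

We use Bott's theorem on $Z_+$. Write $\mu$ for the highest weight of an irreducible homogeneous bundle, so that $\shS^\vee=(1,0,0,0)$ and $\shO(1)=(\frac12,\frac12,\frac12,\frac12)$. Form the six sums of two entries of $\mu+(3,2,1,0)$. Higher cohomology can occur only if one sum is negative and none is zero. On $X_+$ we must tensor with $\Sym^mN_+^\vee=(m,m,m,0)$ for all $m\geq 0$.
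\begin{itemize}
\item Take $\shO(j)$ with $j\ge-5$. The sums are $m+j+\{1,2,3\}$ and $2m+j+\{3,4,5\}$. Higher cohomology requires $m+j\le-4$. Then $-5\le 2m+j\le-3$, so a sum is zero.
\item Take $\shS^\vee(j)$ with $j\ge-3$. The summand $(m,m,m,1)$, present if $m\geq1$, is the previous case for $(m-1,j+2)$. For $(m+1,m,m,0)$ the sums are $m+j+\{1,2,4\}$ and $2m+j+\{3,5,6\}$. Higher cohomology requires $m+j\le-3$. Then $m=0$ and $j=-3$, so a sum is zero.
\item Take $\shS^\vee\otimes\shS^\vee(j)$ with $j\ge-1$. Every sum is at least $j+1\ge0$.
\end{itemize}
This proves (1). By (\ref{PS}) it also gives the vanishing for $\shP(j)$ when $j\ge-3$, and for $\shP\otimes\shP(j)$ when $j\ge-1$.

Tensor (\ref{taut}) with $\shO(j)$ for $j\ge-3$, or with $\shP(j)$ for $j\ge-1$. We find that $H^{\ge2}$ vanishes for the remaining bundles. To treat $H^1$, note that $C^\circ\setminus C^+$ has codimension 4. So $H^1$ can be computed on $C^\circ$, where it is the sum of the groups $H^1$ of all twists on the spinor tenfold.

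There the irreducible summands of $\shP^\vee$ and $\shP^\vee\otimes\shP$ have weights $(0,0,0,0,-1)$, $(1,0,0,0,-1)$ and $0$. In each of them the third and fourth entries are equal. Hence, for every twist, the two smallest sums in Bott's theorem are consecutive integers. It is then impossible that exactly one sum is negative and none is zero, so $H^1=0$.
\end{proof}

\begin{lemma}\label{sph}
On $X_+$ we have
\begin{enumerate}
\item $\RHom(\shO(j),A_+)=0$ for $-1\le j\le n-3$, and $\RHom(\shO(n-2),A_+)=\CC[-n]$;
\item $\RHom(\shP(j),A_+)=0$ for $1\le j\le n-4$, and $\RHom(\shP,A_+)=\CC$.
\end{enumerate}
The objects $A_\pm$ are spherical.
\end{lemma}

\begin{proof}
Part (1) is the cohomology of $\shO_{Z_+}(-2-j)$. By (\ref{PS}), part (2) is the cohomology of an extension of $\shO_{Z_+}(-j)$ by the acyclic bundle $\shS(-2-j)$. The resolution $K^+$ now gives $\RHom(A_+,A_+)=\CC\oplus\CC[-n-r]$. The symmetry gives the same for $A_-$.
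\end{proof}

Thus $\sT_\pm$ are autoequivalences \cite{ST,AL}. They fit into triangles
\[
\RHom(A_\pm,F)\otimes A_\pm\to F\to\sT_\pm F,\qquad
\sT_\pm^{-1}F\to F\to\RHom(F,A_\pm)^\vee\otimes A_\pm .
\]

\section{Proof of Theorem \ref{main}: the Relation}\label{pf}

A vector bundle is \emph{tilting} if it generates the derived category and has no higher self-extensions. Call an equivariant bundle $\shW$ on $C^\circ$ a \emph{window} if both $\shW_\pm$ are tilting. They have the same endomorphism algebra $\Lambda$, so by \cite[Lemma 3.3]{TU} we get a Fourier--Mukai equivalence
\[
\Phi_\shW=\RHom(\shW_+,-)\otimes^{\mathrm L}_\Lambda\shW_-\colon D(X_+)\to D(X_-).
\]
It is linear over $H^0(U,\shO)$. It is the identity over $U$, in the sense that there is a functorial isomorphism $\Phi_\shW(F)|_U\cong F|_U$. If $F$ is a bounded complex of sums of summands of $\shW$, then $\Phi_\shW(F_+)\cong F_-$.

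\begin{lemma}\label{rigid}
Let $\Psi\colon D(X_+)\to D(X_-)$ be a Fourier--Mukai equivalence that is the identity over $U$. If $\Psi(\shW_+)\cong\shW_-$ for a window $\shW$, then $\Psi\cong\Phi_\shW$.
\end{lemma}

\begin{proof}
The kernel of $\Psi$ is determined by the complex of $\Lambda$-bimodules $\RHom(\shW_-,\Psi\shW_+)$. This complex lies in degree zero. Since $\Psi\shW_+$ is a vector bundle, restriction to $U$ identifies it with the diagonal bimodule $\End(\shW|_U)=\Lambda$.
\end{proof}

Put
\[
\shW_0=\bigoplus_{j=-2}^{n-3}\shO(j)\oplus\bigoplus_{j=0}^{n-5}\shP(j),\qquad
\shW_{1/2}=\bigoplus_{j=-1}^{n-3}\shO(j)\oplus\bigoplus_{j=0}^{n-4}\shP(j),\qquad
\shW_1=\shW_0(1).
\]
The symmetry exchanges $\shW_0$ with $\shW_1$ and fixes $\shW_{1/2}$. We write $\Phi_k$ for $\Phi_{\shW_k}$.

\medskip\noindent\textbf{Step 1.} \emph{$\shW_0$ and $\shW_1$ are windows.}
Their higher self-extensions vanish by Lemma \ref{van}. By (\ref{PS}), the subcategory of $D(X_+)$ generated by $\shW_0$ contains $\shS^\vee(j)$ for $0\le j\le n-5$. By (\ref{spin}) it then contains $\Sigma(-2)$ for every spinor bundle $\Sigma$. It therefore contains the pullback of a full exceptional collection of $Z_+$. As $X_+\to Z_+$ is affine, $\shW_0$ generates $D(X_+)$, and so does its twist $\shW_1$. The symmetry gives the claim on $X_-$.

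\medskip\noindent\textbf{Step 2.} \emph{$\shW_{1/2}$ is a window, and $\Phi_{1/2}\cong\Phi_1\sT_+^{-1}$.}
We first show that
\begin{equation}\label{fix}
\Phi_1\sT_+^{-1}(F_+)\cong F_-
\end{equation}
for each listed summand $F$ of $\shW_{1/2}$. If $F\ne\shP$, then $\sT_+^{-1}F=F$ by Lemma \ref{sph}, and $F$ is a summand of $\shW_1$. So (\ref{fix}) holds.

By the same lemma, $\sT_+^{-1}\shP$ is the kernel of the augmentation $\shP\to A_+$. It is resolved by the complex $K'$ obtained from $K^+$ by deleting the last term. The terms of $K'$ are sums of summands of $\shW_1$, so $\Phi_1(K'_+)\cong K'_-$. Since $K^+$ is exact on $X_-$, we have $K'_-\cong\shP_-$. This proves (\ref{fix}).

On $X_+$, Lemma \ref{van} covers all self-extensions of $\shW_{1/2}$ except those from $\shP(n-4)$ to $\shP$. By (\ref{fix}) these can be computed on $X_-$, where Lemma \ref{van}(3) does apply. Hence
\begin{equation}\label{extra}
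H^{>0}(X_+,\shP^\vee\otimes\shP(j))=0\quad\text{for all }j\ge4-n.
\end{equation}
The exact complex $K^-$ shows that $\shW_{1/2}$ generates $\shO(-2)$ on $X_+$, and hence $\shW_0$. So $\shW_{1/2}$ is tilting on $X_+$, and by the symmetry also on $X_-$. Now apply Lemma \ref{rigid}.

\medskip\noindent\textbf{Step 3.} \emph{The relation.}
The symmetry turns Step 2 into $\Phi_{1/2}^{-1}\cong\Phi_0^{-1}\sT_-^{-1}$. Thus
\begin{equation}\label{twists}
\sT_+\cong\Phi_{1/2}^{-1}\Phi_1,\qquad \sT_-\cong\Phi_{1/2}\Phi_0^{-1},
\end{equation}
and $\Phi_1\cong\sT_-\Phi_0\sT_+$. On the other hand $\shW_1=\shW_0(1)$ gives $\Phi_1\cong\sL_-^{-1}\Phi_0\sL_+^{-1}$. Theorem \ref{main}(1) follows with $\Phi=\Phi_0$. \qed

\section{Degenerate and Relative Flops}\label{rel}

The groupoid $\Pi$ is free on $\lambda_\pm$, $\gamma$ and $\tau_-\gamma$. These act by $\sL_\pm$, $\Phi_0$ and $\Phi_{1/2}$. To extend the action to a family it is enough to extend these four functors.

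\subsection{The degenerate flops}
Let $\bB_+$ and $\bB_-$ be the lower and upper triangular subgroups of $G=SL_2$, with Lie algebras $\fb_\pm$. The group $\bB_\pm$ acts freely on $C^\pm$. Put
\[
\shX_\pm=(C^\pm\times\fb_\pm)/\bB_\pm ,
\]
and let $t$ be the upper left entry of $\xi\in\fb_\pm$. For $t\ne0$ the fibre of $\fb_\pm$ is $\bB_\pm/\Gm$, so the fibre of $\shX_\pm$ is $X_\pm$.

Write $\xi=\left(\begin{smallmatrix}t&0\\c&-t\end{smallmatrix}\right)\in\fb_+$. The unipotent radical acts by $(y,c)\mapsto(y+ux,\,c+2ut)$. So $\shX_+$ is the total space over $Z_+\times\Aone$ of the cokernel of
\[
(\iota,2t)\colon\shO(-2)\to N_+\oplus\shO(-2),
\]
where $\iota$ is the inclusion of the subbundle $y\in\CC x$. This is the family of the introduction, up to rescaling $t$. It is smooth of dimension $2n-1$, and its canonical bundle is trivial.

The $G$-invariants $t$, $x\wedge y$ and $cx^2-2txy$, together with $[x]$, define a closed embedding
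\[
\shX_+\hookrightarrow\Aone\times\textstyle\bigwedge^2\Delta\times\Sym^2\Delta\times Z_+ .
\]
Hence $\shX_+$ is projective over its affinization, and $\shO(1)$ is relatively ample. Likewise $\shO(-1)$ is relatively ample on $\shX_-$.

The varieties $\widetilde{\mathfrak g}_\pm=G\times^{\bB_\pm}\fb_\pm$ are the two small resolutions of $\{(\xi,t):\det\xi=-t^2\}$. They agree where $\xi\ne0$, and $\shX_\pm$ is open in $[(C^\circ\times\widetilde{\mathfrak g}_\pm)/G]$. So $\shX_+$ and $\shX_-$ share the open set
\[
\shU=\{x\wedge y\neq0,\ \xi\neq0\},
\]
whose complement has codimension two on each side. The two line bundles $\shO(1)$ agree on $\shU$, since both are the image of $\xi+t$. The invariants above separate the points of $\shU$. Thus $\shX_+\dashrightarrow\shX_-$ is a flop.

Its exceptional locus in $\shX_+$ is the union of $\{\xi=0\}$, of codimension two, and $Z_+\times\Aone$, of codimension $r$. These two components meet, so the flop is not simple.

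\subsection{Proof of Theorem \ref{deg}: the degenerate action}
Fix $k\in\{0,\frac12\}$. For $F=\shO$ or $\shP$, let $I_F$ be the interval of twists of $F$ that occur in $\shW_k$. Its midpoint is $0$, $\frac12$ or $1$. The bundles $\shO$ and $\shP$ are $G$-equivariant, so on both $\shX_\pm$ we may define
\[
\widetilde\shW_k=\bigoplus F\otimes\Sym^a\CC^2\otimes\shO(\epsilon).
\]
The sum runs over both $F$, and over $\epsilon\in\{0,1\}$ and $a\ge0$ with $[\epsilon-a,\epsilon+a]\subset I_F$. We claim that $\widetilde\shW_k$ is tilting on both sides. We treat $\shX_+$; on $\shX_-$ one reverses the signs of the weights.

\emph{Generation.} The bundle $\Sym^a\CC^2\otimes\shO(\epsilon)$ is filtered by $\shO(\epsilon-a),\shO(\epsilon-a+2),\dots,\shO(\epsilon+a)$. By induction on $a$, the bundle $\widetilde\shW_k$ generates $F(j)$ for all $j\in I_F$. The first sequence of (\ref{PS}) is $\bB_+$-equivariant, because $\bB_+$ fixes the line $\CC e$ and acts trivially on $e^\perp/e$. So it holds on $\shX_+$, with $\shS$ pulled back from $Z_+$. For $k=0$ we conclude as in Step 1.

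For $k=\frac12$, the same sequence gives $\shS^\vee(n-4)$. From it (\ref{spin}) gives $\shS(n-4)$ and then $\shS^\vee$. With $\shP$ we obtain $\shO(-2)$, and we are reduced to $k=0$.

\emph{Vanishing.} The endomorphism bundle of $\widetilde\shW_k$ is a sum of bundles $E\otimes W\otimes\shO(\epsilon)$. Here $E=F_1^\vee\otimes F_2$, the space $W$ is a representation of $G$, and $|\epsilon|\le1$. All weights of $W\otimes\CC_\epsilon$ are at least $j_0=\min I_{F_2}-\max I_{F_1}$. By Lemma \ref{van} and (\ref{extra}),
\begin{equation}\label{j0}
H^{>0}(X_+,E(j))=0\quad\text{for all }j\ge j_0 .
\end{equation}
The cohomology on $\shX_+$ is the abutment of the spectral sequence
\[
H^p\big(\bB_+,\ H^q(C^+,E)\otimes W\otimes\CC_\epsilon\otimes\CC[\fb_+]\big).
\]
The cohomology of a $\bB_+$-module $M$ is computed by a complex $M^{\Gm}\to(M\otimes\CC_2)^{\Gm}$. The weights of $\CC[\fb_+]$ are nonnegative. So for $q>0$ both terms are sums of groups of the form (\ref{j0}), and they vanish.

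For $q=0$, the space $H^0(C^+,E)=H^0(C^\circ,E)$ is a $G$-module. The term in question is therefore
\[
\big(H^0(C^\circ,E)\otimes W\otimes H^p(\widetilde{\mathfrak g}_+,\shO(\epsilon))\big)^G .
\]
It vanishes for $p>0$, because $\widetilde{\mathfrak g}_+=\Tot(\shO_{\PP^1}(-1)^2)$ and $|\epsilon|\le1$. The claim follows.

The two bundles $\widetilde\shW_k$ agree on $\shU$, so they have the same endomorphism algebra. We get a $\CC[t]$-linear equivalence $\widetilde\Phi_k\colon D(\shX_+)\to D(\shX_-)$. Let $i$ be the inclusion of the fibre $t=1$. Up to multiplicities, $i^*\widetilde\shW_k$ has the same summands as $\shW_k$, so $\widetilde\Phi_k\,i_*\cong i_*\Phi_k$. Thus $\Pi$ acts on $D(\shX_\pm)$, and $i_*$ intertwines the two actions.

\subsection{Proof of Theorem \ref{deg}: the relative action}
The relative flops of \cite{Xie} are the bundles with fibres $X_\pm$ associated with a $\mathrm{Spin}(8)$-torsor or a $G_2$-torsor over a base $B$. The bundles $\shO(1)$, $\shW_0$ and $\shW_{1/2}$ are equivariant for this group, so they extend to both families. The last two are tilting over each affine open subset of $B$, as one checks after an \'etale base change. Their sheaves of endomorphism algebras on $B$ are the same on the two sides. So $\Pi$ acts, and again pushforward from a fibre intertwines the actions.

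Faithfulness of both actions is proved in Section \ref{end}.

\section{K3 Surfaces from the $D_4$ and $G_2^\dagger$ Flops}\label{K312}

\subsection{Pairs of K3 surfaces}
In this subsection and the next we omit the sign when a statement holds on both sides.

\begin{lemma}
For very general $f$ we have $\Pic M=\ZZ h$.
\end{lemma}

\begin{proof}
The section $f$ defines a hyperplane section $Y$ of $\PP(N)\subset\PP(\Delta_+\otimes\Delta_-)$, of dimension $2r$. The Cayley trick and the projective bundle formula give, up to Tate twists,
\[
H^{2r}(Y)=H^2(M)\oplus\bigoplus_{i=2}^rH^{2i}(Z),\qquad H^{2r}(\PP(N))=\bigoplus_{i=1}^rH^{2i}(Z).
\]
The vanishing cohomology of $Y$ is irreducible under monodromy and contains $H^{2,0}(M)$. For very general $f$ it therefore contains no nonzero Hodge class \cite[Chapter 3]{Voi}. So $M$ has Picard rank $b_2(Z)=1$. The class $h$ is primitive, because $h^2=12$ and the lattice is even.
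\end{proof}

From now on we assume that $\Pic M_\pm=\ZZ h_\pm$.

\subsection{Passing from the flop to the surfaces}
Let $\pi\colon X\to Z$ be the projection and put $N_p=\pi^{-1}(p)$. Regard $f$ as a function on $X$, and let $H$ be its zero locus. Let $D^{\rm gr}(H)$ be the derived category of coherent sheaves that are equivariant for scaling of the fibres.

By the theorem of Isik and Shipman \cite{Isi,Shi}, there is a functor
\[
\kappa\colon D^{\rm gr}(H)\to D(M)
\]
that identifies $D(M)$ with the quotient by the perfect complexes. It commutes with tensoring by bundles from $Z$, and it turns a shift of the grading into an even cohomological shift. It sends $\shO_{N_p}$ to a shift of $\shO_p$ for $p\in M$. It sends $\shO_Z$ to a shifted line bundle, and we normalize it so that $\kappa(\shO_Z)=\shO_M$.

Let $\Psi\colon D(X_a)\to D(X_b)$ be an equivalence. Suppose it lifts to an equivalence $D^{\rm gr}(H_a)\to D^{\rm gr}(H_b)$ that identifies the perfect complexes. Here lifting refers to pushing forward to $X$ and forgetting the grading. We then say that $\Psi$ \emph{descends}, and we write $\overline\Psi\colon D(M_a)\to D(M_b)$ for the induced equivalence.

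We will use two standard facts.
\begin{enumerate}
\item[(a)] The grading of $\shO_{N_p}$, or of a simple bundle on $Z$, is unique up to a shift of the grading, since all automorphisms of these sheaves are scalars.
\item[(b)] Suppose an autoequivalence of $D(M)$ sends every $\shO_p$, and one line bundle, to shifts of themselves. Then it is a shift \cite[Corollaries 5.23 and 6.14]{Huy}.
\end{enumerate}

\begin{lemma}\label{desc}
\begin{enumerate}
\item Every functor in the action of $\Pi$ descends.
\item Suppose an autoequivalence $\Psi$ of $D(X)$ descends and sends each coherent sheaf to a shift of itself. Then $\overline\Psi$ is a shift. In particular, $\overline\Psi$ is always determined by $\Psi$ up to shift.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $\sL_\pm$, so by (\ref{twists}) it suffices to treat $\Phi_k$. Scaling of the fibres is induced on both sides by $(x,y)\mapsto(x,sy)$. On the spinor tenfold this action comes from $SO(2)\subset SO(V)$. So $\shW_k$ is equivariant and its endomorphism algebra $\Lambda$ is graded. The restriction of $\shW_k$ to $H_\pm$ is tilting, with algebra $\Lambda/f\Lambda$. The equivalences
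\[
D^{\rm gr}(H_+)\cong D^b(\operatorname{gr}\Lambda/f\Lambda)\cong D^{\rm gr}(H_-)
\]
give the required lift.

(2) By (a), the lift sends $\shO_{N_p}$ and $\shO_Z$ to themselves up to shift and grading. Now apply (b).
\end{proof}

We write $v(F)=\operatorname{ch}(F)\sqrt{\operatorname{td}M}$ for the Mukai vector, so that $(\rho,dh,s)^2=12d^2-2\rho s$.

\begin{proposition}\label{gen}
The following hold up to shift.
\begin{enumerate}
\item $\overline{\sL}_\pm=-\otimes\shO_{M_\pm}(h_\pm)$, and $\overline\sT_\pm$ is the spherical twist along the line bundle $\kappa(A_\pm)$.
\item $\overline\Phi{}^{-1}\kappa(A_-)=\shV(-2h_+)$, where $\shV$ is a spherical vector bundle with $v(\shV)=(5,-2h_+,5)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first assertion is clear. The subvarieties $Z$ and $N_p$ meet transversally in one point, so $\RHom(A,\shO_{N_p})=\CC[-r]$. Hence $\sT(\shO_{N_p})$ has exactly two cohomology sheaves, $\shO_{N_p}$ and $A$. The same is true of its lift to $D^{\rm gr}(H)$.

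By (a), $\overline\sT(\shO_p)$ is then, up to shift, the cone of a morphism $\kappa(A)[k]\to\shO_p$ for some $k$. It is indecomposable, so the morphism is nonzero and $k=0$. Thus $\overline\sT$ agrees up to shift with the twist along $\kappa(A)$ on every $\shO_p$. Both functors also send $\kappa(A)$ to a shift of itself, so (b) applies.

(2) Put $A'=\Phi^{-1}(A_-)[n]$. By Lemma \ref{sph} and the symmetry, $\RHom(\shO(-2),A')=\CC$, and $\RHom(F,A')=0$ for the other listed summands $F$ of $\shW_0$. By (\ref{PS}) we get $\RHom(\shS^\vee,A')=\CC[-1]$, and $\RHom(\shS^\vee(1),A')=0$ if $n=6$.

Let $Q\in D(Z_+)$ be the cone of the nonzero morphism $\shO(-2)\to\pi_*A'$. It is right orthogonal to $\shO(-2),\dots,\shO(n-3)$, so it is a sum of shifts of bundles $\Sigma(-2)$. The bundles $\shS^\vee(j)$ with $0\le j\le n-5$ have no morphisms of any degree to $\shO(-2)$. Hence their total $\RHom$ to $Q$ is $\CC[-1]$. Since they generate $D(Z_+)$ together with the line bundles, $Q$ is a single shifted bundle $\Sigma(-2)[k]$.

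Three applications of (\ref{spin}) give
\[
\RHom(\shS^\vee,\Sigma(-2))=\RHom(\shS^\vee,\Sigma^\vee)[-3],
\]
which lies in degree three. So $k=2$. The global functions vanishing on $Z_\pm$ act by zero on $A_-$, hence on $A'$, and they generate the ideal of $Z_+$. The cohomology sheaves of $A'$ are therefore the bundles $\Sigma(-2)$ and $\shO(-2)$ on $Z_+$.

By (a), some shift $\shV$ of $\overline\Phi{}^{-1}\kappa(A_-)\otimes\shO(2h_+)$ fits into a triangle
\[
\Sigma|_{M_+}[m]\to\shV\to\shO_{M_+}
\]
for some $m$. The object $\shV$ is spherical, so $v(\shV)^2=-2$. From (\ref{spin}) we get $\operatorname{ch}_2\Sigma=0$, so $v(\Sigma|_{M_+})=(4,-2h_+,4)$, which has square 16. If $m$ were odd, $v(\shV)^2$ would be 30. If $m$ were even and nonzero, $\Sigma|_{M_+}$ would be a cohomology sheaf of $\shV$. This sheaf has nonzero $\Ext^1$ with itself, since its Mukai vector has positive square. On a surface the term $\bigoplus_i\Ext^1(\mathcal H^i\shV,\mathcal H^i\shV)$ survives in the spectral sequence computing $\Ext^*(\shV,\shV)$. This contradicts $\Ext^1(\shV,\shV)=0$. So $m=0$.
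\end{proof}

\subsection{Autoequivalences of a K3 surface of degree 12}
Let $\HH$ be the upper half-plane. For a Mukai vector $\delta=(\rho,dh,s)$ with $\delta^2=-2$ and $\rho>0$, put
\[
z_\delta=\frac d\rho+\frac{i}{\rho\sqrt6}.
\]
Let $\HH^0$ be the complement of these points. Let $\Gamma$ be the Fricke group, generated by $\Gamma_0(6)$ and $z\mapsto-1/(6z)$. Each $z_\delta$ is fixed by an involution in $\Gamma$.

Bayer and Bridgeland proved that the distinguished component of the stability manifold of $M$ is contractible and preserved by all autoequivalences. With Dolgachev's description of the arithmetic group, this gives
\begin{equation}\label{BBiso}
\Aut D(M)/\text{shifts}\ \cong\ \pi_1^{\rm orb}(\Gamma\backslash\HH^0);
\end{equation}
see \cite[Theorem 1.3 and \S7]{BB} and \cite[Theorem 7.1]{Dol}. We take a base point with $\operatorname{Im}z\gg0$. Tensoring with $\shO(h)$ corresponds to the path from $z$ to $z+1$. The square of the twist along a spherical bundle of class $\delta$ corresponds, up to orientation, to the loop that descends vertically to $z_\delta$, goes once around it and returns \cite[\S\S12--13]{Bri}.

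\begin{proposition}\label{free}
The group $\Aut D(M)/\text{shifts}$ is free on $-\otimes\shO(h)$ and the twists along $\shO_M$ and $\shV$.
\end{proposition}

\begin{proof}
The two bundles give the points $z_1=i/\sqrt6$ and $z_2=-2/5+i/\sqrt{150}$. For $g\in\Gamma$ not a translation we have $\operatorname{Im}gz=\operatorname{Im}z/J$, where for some integers $c>0$ and $d$
\[
J=|cz+d|^2\ \text{ with } 6\mid c,\ \gcd(c,d)=1,\qquad\text{or}\qquad J=6|cz+d|^2\ \text{ with }\gcd(c,6d)=1 .
\]
We claim that $J\ge1$ at $z_1$ and at $z_2$. At $z_1$ the imaginary part suffices. At $z_2$ it suffices if $c\ge18$ in the first case, or $c\ge5$ in the second. The remaining values $c=6$, $c=12$ and $c=1$ give respectively
\[
J\ge\tfrac{49}{25},\qquad J\ge\tfrac1{25}+\tfrac{144}{150}=1,\qquad J\ge6\left(\tfrac4{25}+\tfrac1{150}\right)=1 .
\]
So $z_1$ and $z_2$ are highest in their orbits, and hence inequivalent. Also $J>1$ on the open vertical rays above them. These rays therefore map to disjoint embedded arcs in $\Gamma\backslash\HH$.

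The modular curve $X_0(6)$ has genus zero, four cusps and no elliptic points. The Fricke involution exchanges the cusps in pairs, and like every involution of $\PP^1$ it has two fixed points. These must be the images of $z_1$ and $z_2$. Hence $\Gamma$ acts freely on $\HH^0$, and the quotient is a sphere with four punctures.

The two arcs join the cusp at infinity to $z_1$ and $z_2$. A regular neighbourhood of their union is a disc, and its complement is a disc containing the fourth puncture. So the loop around infinity and the loops along the two arcs form a free basis of the fundamental group. Under (\ref{BBiso}), the squares of the last two loops are the squares of the two twists, up to inversion. Square roots in a free group are unique, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{K3} and of faithfulness}\label{end}
The group $\Pi(+,+)$ is free on $\lambda_+$, $\tau_+$ and $\gamma^{-1}\tau_-\gamma$. By Lemma \ref{desc} it maps to $\Aut D(M_+)/\text{shifts}$. By Proposition \ref{gen}, the three generators go to $-\otimes\shO(h_+)$ and the twists along $\shO_{M_+}(-2h_+)$ and $\shV(-2h_+)$. After conjugation by $-\otimes\shO(2h_+)$, this is the basis of Proposition \ref{free}. So the map is an isomorphism. A functor between connected groupoids that is an isomorphism on one automorphism group is bijective on all sets of morphisms. This proves Theorem \ref{K3}.

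Suppose a loop acts on $D(X_+)$ by a functor $\Psi$ that sends each coherent sheaf to a shift of itself. By Lemma \ref{desc}(2), $\overline\Psi$ is a shift, so the loop is trivial by Theorem \ref{K3}. This proves Theorem \ref{main}(2).

Finally, suppose a loop acts as a shift $[k]$ on one of the families of Section \ref{rel}. Let $i$ be the inclusion of a fibre $X_+$, and let $\Psi$ be the action of the loop on that fibre. Then $i_*\Psi(F)\cong i_*F[k]$, so $\Psi(F)\cong F[k]$ for every coherent sheaf $F$. The loop is therefore trivial. This completes the proof of Theorem \ref{deg}. \qed

\end{document}
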